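\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CT}{\mathcal T}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\tw}{\widetilde w}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Contact instantons with arbitrary charge]{Contact instantons with arbitrary charge: exponential convergence and its sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Wang proved that a contact instanton in a Morse-Bott contact manifold converges exponentially at a puncture of nonzero action and zero charge. They assumed that the orbit locus is embedded, that $d\lambda$ has constant rank on it, and that $J$ is adapted to it. We determine what happens for all values of the action and the charge, without these geometric assumptions.

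For nonzero action we prove exponential convergence for every charge and every $J$, with the optimal rate and an asymptotic formula. For real analytic contact forms we prove convergence with no nondegeneracy condition. For zero action we prove exponential convergence to a Reeb trajectory for every contact form in dimension three, and in higher dimensions whenever $|\CQ|\Lambda<4\pi$. Here $\CQ$ is the charge and $\Lambda$ is the expansion rate of the Reeb flow on the limit set. This is sharp: on every closed contact manifold of dimension at least five, each value $|\CQ|\Lambda\ge4\pi$ is realized by a nonconvergent instanton of a nondegenerate contact form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\lambda$ be a contact form on a closed manifold $M$ of dimension $2n+1\ge3$, and let $\xi=\ker\lambda$. We write $X$ for the Reeb vector field, $\phi^s$ for its flow, and $\Pi:TM\to\xi$ for the projection along $X$. A $d\lambda$-compatible complex structure $J$ on $\xi$, extended by $JX=0$, makes $(M,\lambda,J)$ a \emph{contact triad}. Norms and distances refer to the metric $d\lambda(\cdot,J\cdot)+\lambda\otimes\lambda$.

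Put $S^1=\R/\Z$ and $Z=[0,\infty)\times S^1$, with coordinates $(\tau,t)$ and $j\del_\tau=\del_t$. Near a puncture of its domain, a \emph{contact instanton} is a smooth map $w:Z\to M$ with
\begin{equation}\label{eq:instanton}
\Pi\,\del_\tau w+J\,\Pi\,\del_tw=0,\qquad d(w^*\lambda\circ j)=0.
\end{equation}
Set $d^\pi w=\Pi\,dw$ and $E^\pi(w)=\frac12\int_Z|d^\pi w|^2$. When this energy is finite, the \emph{action} and the \emph{charge} of $w$ are
$$
\CT=E^\pi(w)+\int_{\{0\}\times S^1}w^*\lambda,\qquad
\CQ=\int_{\{0\}\times S^1}w^*\lambda\circ j .
$$
The model solutions with these invariants are
$$
w_\gamma(\tau,t)=\gamma(-\CQ\tau+\CT t),
$$
where $\gamma$ is a Reeb trajectory with $\gamma(s+\CT)=\gamma(s)$. If $\CT=0$, then $\gamma$ need not be closed.

Oh and Wang \cite{OW1} showed that if $E^\pi(w)<\infty$ and $dw$ is bounded, then every sequence of translates of $w$ towards the puncture has a subsequence converging to some $w_\gamma$. In \cite[Theorem 1.11]{OW2} they proved that $w$ itself converges exponentially, under these further assumptions:
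\begin{itemize}
\item $\CT\ne0$ and $\CQ=0$;
\item $\lambda$ is Morse-Bott, its loci of closed orbits are embedded, and $d\lambda$ has constant rank on them;
\item $J$ is adapted to the locus that $w$ approaches.
\end{itemize}

When $\CQ=0$, the map $w$ lifts to a pseudoholomorphic curve in the symplectization. In that setting exponential convergence and asymptotic formulas are known under nondegeneracy or Morse-Bott assumptions \cite{HWZ1,HWZ4,Bou,Mora,Sie1,Bao}, and Siefring \cite{Sie2} showed that convergence can fail for degenerate forms. When $\CQ\ne0$ there is no such lift. Energy and bubbling in this case are studied by Oh \cite{Oh3} and by Oh and Savelyev \cite{OS}, but the exponential estimates of \cite{Oh3} still assume $\CQ=0$. The survey \cite[Remark 8.7]{OK} singles out charged punctures as the obstacle to a general Fredholm theory and compactification. We know of no earlier theorem giving convergence, rather than subsequence convergence, at such punctures.

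The natural conjecture is that in a Morse-Bott contact manifold $w$ always converges exponentially to some $w_\gamma$, whatever $J$, $\CT$ and $\CQ$ may be. We prove this in dimension three. In higher dimensions we prove it outside an explicit range of the invariants, and we give counterexamples throughout that range.

\begin{hypo}\label{hypo}
The contact instanton $w:Z\to M$ satisfies
\begin{enumerate}
\item $E^\pi(w)<\infty$;
\item $\liminf_{\tau\to\infty}e^{-2\pi\tau}\int_{S^1}|\lambda(\del_tw)(\tau,t)|\,dt=0$.
\end{enumerate}
We call such a map an \emph{end}.
\end{hypo}

Condition (2) replaces the derivative bound of \cite{OW2}, which we derive from it in Proposition \ref{prop:gradient}. It cannot be relaxed to boundedness. Indeed, $\gamma(\Re e^{2\pi(\tau+it)})$ is a nonconvergent instanton with $E^\pi=0$ for which the expression in (2) is constant.

We measure the deviation of $w$ from the models by
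$$
\Theta=dw-(-\CQ\,d\tau+\CT\,dt)\otimes X(w).
$$
The notation $O_\infty(e^{-\delta\tau})$ means that a quantity and each of its covariant derivatives is $O(e^{-\delta\tau})$, uniformly in $t$.

\begin{defn}
An end $w$ \emph{converges} to $w_\gamma$ if $\sup_td(w(\tau,t),w_\gamma(\tau,t))\to0$ as $\tau\to\infty$. It converges \emph{with rate $\delta$} if this distance is $O(e^{-\delta\tau})$ and $\Theta=O_\infty(e^{-\delta\tau})$.
\end{defn}

For $\CQ=0$, convergence with a positive rate is the conclusion of \cite[Theorem 1.11]{OW2}.

\subsection{Ends with nonzero action}

Let $\CT\ne0$. A \emph{limit orbit} of $w$ is a $\CT$-periodic Reeb trajectory $\gamma$ such that $w(\tau_k,\cdot)\to\gamma(\CT\,\cdot)$ for some sequence $\tau_k\to\infty$. Every end has one. Let $\Sigma$ be a small disc transverse to $X$ at $p=\gamma(0)$, and let $P(x)=\phi^{\rho(x)}(x)\in\Sigma$ be the local return map with $\rho(p)=\CT$.

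\begin{defn}\label{defn:MB}
The orbit $(\gamma,\CT)$ is \emph{Morse-Bott} if $\Fix P$ is a submanifold near $p$ and $T_p\Fix P=\ker(dP(p)-1)$.
\end{defn}

This is condition (1) of \cite[Definition 1.2]{OW2}, imposed at a single orbit and read on a transversal. We do not use conditions (2) and (3) of that definition.

Put $c=\CQ/\CT$, $z(t)=\gamma(\CT t)$ and
$$
\tw(\tau,t)=w(\tau,t+c\tau).
$$
Then $w$ converges to $w_\gamma$ exactly when $\tw(\tau,\cdot)\to z$ uniformly. Let $D_t$ be the connection on $z^*\xi$ whose parallel transport is the linearized Reeb flow, and define
$$
A_\gamma=(J-c)D_t,\qquad
\delta_\gamma=\inf\{\Re\nu:\ \nu\in\operatorname{spec}A_\gamma,\ \Re\nu>0\}.
$$
For $c=0$ this is, up to sign, the usual asymptotic operator. For $c\ne0$ it is not self-adjoint. In both cases $\delta_\gamma>0$, by Lemma \ref{lem:linear}.

\begin{thm}[Morse-Bott Case]\label{thm:MB}
Let $(M,\lambda,J)$ be any contact triad, and let $w$ be an end with $\CT\ne0$ and arbitrary charge. Suppose that one limit orbit $\gamma$ of $w$ is Morse-Bott. After a shift of the parameter of $\gamma$, the following hold.
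\begin{enumerate}
\item For every $0<\delta<\delta_\gamma$, the end $w$ converges to $w_\gamma$ with rate $\min\{\delta,2\pi\}$.
\item Either $d^\pi w\equiv0$, or there are $\sigma,\e>0$ such that
$$
\Pi\,\del_\tau\tw=e^{-\tau A_\gamma}v+O_\infty(e^{-(\sigma+\e)\tau}),
$$
where $v\ne0$ is a finite sum of generalized eigenvectors of $A_\gamma$ whose eigenvalues have real part $\sigma$. Here $\tw^*\xi$ is identified with $z^*\xi$ by unitary parallel transport along short geodesics.
\item The bound in (1) is optimal for every $\gamma$, $J$ and $\CQ$: some end converges to $w_\gamma$ but with no rate larger than $\min\{\delta_\gamma,2\pi\}$.
\end{enumerate}
\end{thm}

\begin{thm}[Analytic Case]\label{thm:analytic}
Let $w$ be an end with $\CT\ne0$ and arbitrary charge. Suppose that $\lambda$ is real analytic near a limit orbit $\gamma$, while $J$ is only smooth. Then, after a shift of the parameter of $\gamma$, we have $d(w,w_\gamma)=O(\tau^{-\e})$ for some $\e>0$.
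\end{thm}

Curves of finite Hofer energy in the symplectization have bounded derivative on their cylindrical ends \cite{Hof,HWZ1}. So the case $\CQ=0$ of Theorem \ref{thm:analytic} shows that the multiple asymptotic limits of \cite{Sie2} cannot occur for analytic contact forms.

\subsection{Ends with zero action}

Punctures with $\CT=0$ and $\CQ\ne0$ are called \emph{adiabatic} in \cite{Oh3}. There the image of $w$ is a thin tube running along the Reeb flow. Its behavior is governed by the \emph{limit set} and the \emph{expansion rate}
$$
K(w)=\bigcap_{\tau\ge0}\overline{w([\tau,\infty)\times S^1)},\qquad
\Lambda(w)=\limsup_{|s|\to\infty}\frac1{|s|}\log\max_{x\in K(w)}\|d\phi^s(x)\|.
$$

\begin{thm}[Zero Action]\label{thm:zero}
Let $(M,\lambda,J)$ be any contact triad and $w$ an end with $\CT=0$. Then $\Theta=O_\infty(e^{-2\pi\tau})$. Moreover, $w$ converges with rate $2\pi$ to $\gamma(-\CQ\tau)$, for some Reeb trajectory $\gamma$, in each of the following cases:
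\begin{enumerate}
\item $|\CQ|\,\Lambda(w)<4\pi$;
\item $\dim M=3$.
\end{enumerate}
\end{thm}

\begin{thm}[Sharpness]\label{thm:counter}
Let $(M,\xi)$ be a closed cooriented contact manifold with $\dim M\ge5$, and let $|\CQ|\ge4\pi$. There are a contact triad $(M,\lambda,J)$ for $\xi$, with all closed Reeb orbits nondegenerate, and an end $w$ with action $0$, charge $\CQ$ and $\Lambda(w)=1$, such that $K(w)$ is not the $\alpha$- or $\omega$-limit set of any Reeb trajectory. In particular $w$ converges to no $w_\gamma$.
\end{thm}

Together these results settle the conjecture above.

\begin{cor}
Suppose that all closed orbits of $\lambda$ are Morse-Bott. Then, for every $J$, every end converges exponentially unless
$$
\dim M\ge5,\qquad \CT=0,\qquad |\CQ|\,\Lambda(w)\ge4\pi .
$$
Convergence can fail in each such dimension and for each such value of $|\CQ|\Lambda(w)$.
\end{cor}

\subsection{The method}

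We use neither a normal form for the orbit locus nor the three-interval method of \cite{OW2}. Instead we bound the remaining energy by its own derivative, through an inequality for the action of a loop. This is the scheme of \L ojasiewicz \cite{Loj} and Simon \cite{Sim}. Action-energy inequalities are a familiar source of exponential decay in symplectic geometry; see \cite{LR,Zil,FN}. What we add is a short derivation of the inequality from the return map, and the observation that after the shear $w\mapsto\tw$ it controls the motion for every charge. The asymptotic formula then follows the approach of Agmon and Nirenberg \cite{AN}.

For zero action, the center of the tube solves the Reeb equation up to an error $O(e^{-4\pi\tau})$. Case (1) of Theorem \ref{thm:zero} follows by a shadowing argument of the kind used in \cite{BH}. In dimension three the tube traps a Reeb trajectory for topological reasons, in the spirit of Wa\.zewski's principle \cite{Waz}. The counterexample follows \cite{Sie2} in working near a transverse knot and using a circle symmetry to reduce \eqref{eq:instanton} to an ODE. Its mechanism is different: the error term makes the center spiral onto a homoclinic loop, which no Reeb trajectory can do.

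\part{General estimates and ends with nonzero action}

This part is organized as follows.
\begin{itemize}
\item Section \ref{sec:basic} contains estimates that hold for all ends.
\item Section \ref{sec:action} proves two inequalities for the action.
\item Sections \ref{sec:conv} and \ref{sec:formula} prove Theorems \ref{thm:MB} and \ref{thm:analytic}.
\end{itemize}
For functions and sections on $S^1$, $\|\cdot\|$ is the $L^2$-norm. Constants $C$ may depend on the triad and on $w$, and may change from line to line.

\section{Basic estimates}\label{sec:basic}

On a disc we can write $w^*\lambda\circ j=dr$, and then $(r,w)$ is pseudoholomorphic in the symplectization. Hence a bound on $dw$ gives interior bounds on all higher derivatives \cite[Appendix B]{MS}. We use this freely.

Let $w$ be an end, and put
$$
w^*\lambda=a\,d\tau+b\,dt,\quad f=b+ia,\quad \zeta=\Pi\,\del_\tau w,\quad g=|\zeta|^2,\quad
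E(\tau)=\int_{[\tau,\infty)\times S^1}g .
$$
By \eqref{eq:instanton} we have $\Pi\,\del_tw=J\zeta$, $w^*d\lambda=g\,d\tau\wedge dt$ and $\del_\tau a+\del_tb=0$. Therefore
\begin{equation}\label{eq:f}
(\del_\tau+i\del_t)f=g,\qquad \int_{S^1}f\,dt=\CT-E(\tau)-i\CQ,\qquad E'=-\|\zeta\|^2 .
\end{equation}

\subsection{The derivative bound}

\begin{prop}\label{prop:gradient}
All derivatives of an end are bounded on $Z$.
\end{prop}

\begin{proof}
The Fourier coefficients in $t$ satisfy $f_k'-2\pi kf_k=g_k$, and $|g_k|\le-E'$ is integrable. Hence, for some constants $\kappa_k$,
\begin{equation}\label{eq:modes}
\begin{aligned}
f_k(\tau)&=e^{2\pi k\tau}f_k(0)+\int_0^\tau e^{2\pi k(\tau-s)}g_k(s)\,ds&&(k\le0),\\
f_k(\tau)&=\kappa_ke^{2\pi k\tau}-\int_\tau^\infty e^{2\pi k(\tau-s)}g_k(s)\,ds&&(k\ge1).
\end{aligned}
\end{equation}
For $k\ge1$ this gives $b_k=\frac12(f_k+\overline{f_{-k}})=\frac12\kappa_ke^{2\pi k\tau}+O(1)$. By Hypothesis \ref{hypo}(2), every $\kappa_k$ vanishes. Writing $p=\tau+it$ and comparing Fourier coefficients, we obtain
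$$
f(p)=\sum_{k\le0}f_k(0)e^{2\pi kp}+\int_Z\frac{g(p')}{1-e^{-2\pi(p-p')}}\,dA(p').
$$
The sum is bounded, and the kernel is at most $C(1+\dist(p,p')^{-1})$ in absolute value. Integrate over a disc $D_r(p)$ with $\tau\ge1$ and $r\le\frac14$, treating the points $p'\in D_{1/2}(p)$ separately. The result is
\begin{equation}\label{eq:morrey}
\frac1r\int_{D_r(p)}|w^*\lambda|\le C\big(r+E(\tau-1)\big).
\end{equation}

Suppose that $dw$ is unbounded. Hofer's lemma \cite[Lemma 4.6.4]{MS} gives points $p_k\to\infty$ and radii $\e_k\to0$ such that $R_k=|dw(p_k)|$ satisfies $\e_kR_k\to\infty$ and $|dw|\le2R_k$ on $D_{\e_k}(p_k)$. A subsequence of $w(p_k+\cdot/R_k)$ converges in $C^\infty_{\rm loc}(\C)$ to a map $u$ with $|du(0)|=1$. Since $E(\tau)\to0$, we have $d^\pi u=0$. By \eqref{eq:morrey} with $r=1/R_k$, we also have $u^*\lambda=0$ on the unit disc. Thus $du(0)=0$, a contradiction.
\end{proof}

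\subsection{The equation for the contact component}

Fix a unitary connection $\nabla$ on $\xi$. Define $B\in\operatorname{End}\xi$ by $[X,Y]=\nabla_XY+BY$. Along a closed orbit $z$ we then have $D_t=\nabla_t+\CT B$. The $\xi$-valued two-form $\mathsf T=d^\nabla\Pi$ satisfies $\mathsf T(X,Y)=-BY$ for $Y\in\xi$.

\begin{lem}\label{lem:eta}
Let $c\in\R$ be arbitrary and $\tw(\tau,t)=w(\tau,t+c\tau)$. Write $\del_\tau\tw=\tilde aX+\eta$ and $\del_t\tw=\tilde bX+\eta'$ with $\eta,\eta'\in\xi$. Then $\eta=(c-J)\eta'$ and
\begin{equation}\label{eq:eta}
\nabla_\tau\eta+(J-c)(\nabla_t+\CT B)\eta=(c-J)\big((\tilde b-\CT)B\eta-\tilde aB\eta'+\mathsf T(\eta,\eta')\big).
\end{equation}
\end{lem}

\begin{proof}
At corresponding points $\eta'=J\zeta$ and $\eta=\zeta+cJ\zeta$, which gives the first claim. Pulling back $\mathsf T=d^\nabla\Pi$ by $\tw$ gives
$$
\nabla_\tau\eta'-\nabla_t\eta=\mathsf T(\del_\tau\tw,\del_t\tw)=\tilde bB\eta-\tilde aB\eta'+\mathsf T(\eta,\eta').
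$$
Now apply $c-J$.
\end{proof}

Let $f^\perp=f-\int_{S^1}f\,dt$.

\begin{lem}\label{lem:basic}
Every end has the following properties.
\begin{enumerate}
\item $\Theta$ and all its derivatives tend to zero as $\tau\to\infty$.
\item If $E(\tau)=O(e^{-2\delta\tau})$ with $\delta>0$, then $\Theta=O_\infty(e^{-\min\{\delta,2\pi\}\tau})$.
\item $\int_\tau^\infty\|f^\perp(s)\|\,ds\le C\big(e^{-\pi\tau}+E(\tau/2-1)\big)$ for $\tau\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $c=0$, equation \eqref{eq:eta} can be read as a linear Cauchy-Riemann equation for $\zeta$. Its coefficients are bounded with all derivatives, by Proposition \ref{prop:gradient}. Interior estimates give
\begin{equation}\label{eq:zeta}
|\nabla^k\zeta(\tau,t)|^2\le C_k\big(E(\tau-1)-E(\tau+1)\big)\qquad(\tau\ge1).
\end{equation}
From \eqref{eq:modes} and Minkowski's inequality,
\begin{equation}\label{eq:fperp}
\|f^\perp(\tau)\|_{H^k(S^1)}\le C_ke^{-2\pi\tau}+\int_0^\infty e^{-2\pi|\tau-s|}\|g(s)\|_{H^k(S^1)}\,ds .
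\end{equation}
Since $g$ is quadratic in $\zeta$, each derivative of $g$ is bounded by a multiple of the right side of \eqref{eq:zeta}.

The components of $\Theta$ are given by $\zeta$, $J\zeta$ and $f-(\CT-i\CQ)=f^\perp-E$. The $\tau$-derivatives of $f$ are expressed through \eqref{eq:f}. This proves (1) and (2). For (3), integrate \eqref{eq:fperp} with $k=0$, split the $s$-integral at $\tau/2$, and use $\int_{\tau/2}^\infty\|g\|\,ds\le CE(\tau/2-1)$.
\end{proof}

By (1) and the Arzel\`a-Ascoli theorem, translates of $w$ subconverge to maps $w_\gamma$. This recovers the subsequence theorem of \cite{OW1} and shows that limit orbits exist when $\CT\neq0$.

\section{Inequalities for the action}\label{sec:action}

Let $\Sigma$ be a disc transverse to $X$ and put $\alpha=\lambda|_\Sigma$. The map $\Phi(s,x)=\phi^s(x)$ is a local diffeomorphism $\R\times\Sigma\to M$ with
\begin{equation}\label{eq:flowbox}
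\Phi^*\lambda=ds+\alpha .
\end{equation}
For a path $y=\Phi(s,x)$ we have $\Pi\dot y=d\phi^s(\Pi\dot x)$. So $|\dot x|\le C|\Pi\dot y|$ as long as $s$ stays bounded and $x$ stays in a compact set.

\subsection{Loops near a closed orbit}

We recall the gradient inequality of \cite{Loj}. If $F$ is real analytic near $p\in\R^m$, there are $\theta\in[\frac12,1)$ and $C$ such that $|F(x)-F(p)|^\theta\le C|dF(x)|$ near $p$.

\begin{prop}\label{prop:loj}
Let $z=\gamma(\CT\,\cdot)$ be a closed Reeb orbit. Suppose that it is Morse-Bott, or that $\lambda$ is real analytic near it. Then there are a $C^0$-neighborhood $\mathcal U$ of $z$ and constants $\theta\in[\frac12,1)$ and $C$ such that
$$
\Big|\int_{S^1}y^*\lambda-\CT\Big|^\theta\le C\|\Pi\dot y\|
$$
for all smooth loops $y\in\mathcal U$ with $\|\Pi\dot y\|\le1$. In the Morse-Bott case one can take $\theta=\frac12$.
\end{prop}

\begin{proof}
Let $\Sigma,p,P,\rho$ be as in the introduction. Identify $\Sigma$ with a ball in $\R^{2n}$, choosing both $\Sigma$ and the chart analytic in the analytic case. Denote by $[x,x']$ the oriented straight segment, and define near $p$
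$$
F(x)=\rho(x)+\int_{[P(x),x]}\alpha .
$$
Then $F(p)=\CT$, and \eqref{eq:flowbox} gives $P^*\alpha=\alpha+d\rho$. The differential of the integral consists of the endpoint terms $\alpha-P^*\alpha$ and an integral of $d\alpha$ along the segment. The endpoint terms cancel $d\rho$, so
\begin{equation}\label{eq:dF}
|dF(x)|\le C|P(x)-x| .
\end{equation}

We claim that near $p$
\begin{equation}\label{eq:F}
|F(x)-\CT|\le C|P(x)-x|^{1/\theta}.
\end{equation}
In the analytic case $F$ is analytic, and this follows from \eqref{eq:dF} and the gradient inequality. In the Morse-Bott case, $dP(p)-1$ is injective on a complement of $T_p\Fix P$. Hence $|P(x)-x|$ is comparable to $\dist(x,\Fix P)$. By \eqref{eq:dF}, $F=\CT$ on $\Fix P$ near $p$, and $|F(x)-\CT|\le C\dist(x,\Fix P)^2$. This is \eqref{eq:F} with $\theta=\frac12$.

A loop $y$ close to $z$ lifts through $\Phi$ to a path $(s(t),x(t))$, $0\le t\le1$, close to $(\CT t,p)$. Since $y(0)=y(1)$, we have
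$$
x(0)=P(x(1)),\qquad s(1)-s(0)=\rho(x(1)).
$$
Let $\ell\le C\|\Pi\dot y\|$ be the length of the path $x$. By \eqref{eq:flowbox},
$$
\int y^*\lambda-F(x(1))=\int_x\alpha-\int_{[x(0),x(1)]}\alpha .
$$
The right side is the integral of $\alpha$ over a closed curve of length at most $2\ell$. By Stokes' theorem on the cone over this curve, it is $O(\ell^2)$. Also $|P(x(1))-x(1)|\le\ell$. So \eqref{eq:F} gives $|\int y^*\lambda-\CT|\le C(\ell^2+\ell^{1/\theta})\le C\ell^{1/\theta}$.
\end{proof}

\subsection{Short loops}

\begin{prop}\label{prop:iso}
Every loop $y$ in $M$ of sufficiently small length $\ell$ satisfies
$$
4\pi\Big|\int_{S^1}y^*\lambda\Big|\le(1+C\ell)\|\Pi\dot y\|^2 .
$$
\end{prop}

\begin{proof}
Let $\Sigma$ be the exponential image of a small ball in $\xi_{y(0)}\cong\C^n$, in unitary coordinates. Write $y=\Phi(s,x)$, where $(s,x)$ is a loop with $|s|+|x|\le C\ell$. Then $|\dot x|\le(1+C\ell)|\Pi\dot y|$ and $d\alpha=\omega_0+O(|x|)$, with constants uniform over $M$. Stokes' theorem on the cone over $x$ gives
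$$
\int y^*\lambda=\int_x\alpha=\frac12\int_0^1\omega_0(x,\dot x)\,dt+O(\ell\|\dot x\|^2).
$$
By Wirtinger's inequality, the first term is at most $\|\dot x\|^2/4\pi$ in absolute value.
\end{proof}

\section{Convergence: the case of nonzero action}\label{sec:conv}

Let $w$ and $\gamma$ be as in Theorem \ref{thm:MB} or Theorem \ref{thm:analytic}, and let $c=\CQ/\CT$. Pass to a subsequence along which $c\tau_k$ converges modulo $1$, and shift the parameter of $\gamma$ so that $\tw(\tau_k,\cdot)\to z$. The form $-\CQ\,d\tau+\CT\,dt$ annihilates $\del_\tau+c\del_t$. So, at corresponding points,
\begin{equation}\label{eq:speed}
\del_\tau\tw=\Theta(\del_\tau+c\del_t),\qquad
\|\del_\tau\tw\|\le C\big(\|\zeta\|+E+\|f^\perp\|\big).
\end{equation}

\begin{prop}\label{prop:conv}
We have $\tw(\tau,\cdot)\to z$ uniformly, and $E^{2\theta}\le-CE'$ for large $\tau$, with $\theta$ as in Proposition \ref{prop:loj}.
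\end{prop}

\begin{proof}
Take $\tau'\ge2$ so large that $E\le1$ and $\|\zeta\|\le1$ on $[\tau',\infty)$. Suppose that $\tw(\tau,\cdot)\in\mathcal U$ for all $\tau\in[\tau',\tau'']$. The loop $\tw(\tau,\cdot)$ has action $\CT-E(\tau)$, so on this interval
\begin{equation}\label{eq:E}
E\le E^\theta\le C\|\zeta\| .
\end{equation}
Where $E>0$, it follows that $\|\zeta\|\le CE^{-\theta}\|\zeta\|^2\le-C(E^{1-\theta})'$. Where $E=0$, we have $\zeta=0$. Combining this with \eqref{eq:speed} and Lemma \ref{lem:basic}(3), we get
$$
\int_{\tau'}^{\tau''}\|\del_\tau\tw\|\,d\tau\le C\epsilon(\tau'),\qquad
\epsilon(\tau):=E(\tau)^{1-\theta}+E(\tau/2-1)+e^{-\pi\tau}.
$$
The function $t\mapsto d(\tw(\tau',t),\tw(\tau'',t))$ therefore has $L^2$-norm at most $C\epsilon(\tau')$. It is uniformly Lipschitz by Proposition \ref{prop:gradient}, so
\begin{equation}\label{eq:trap}
\sup_td(\tw(\tau',t),\tw(\tau'',t))\le C\epsilon(\tau')^{2/3}.
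\end{equation}

Now let $\tau'=\tau_k$ with $k$ large. Then $\tw(\tau_k,\cdot)$ is close to $z$ and $\epsilon(\tau_k)$ is small, so \eqref{eq:trap} prevents the loops from ever leaving $\mathcal U$. Hence \eqref{eq:E} and \eqref{eq:trap} hold for all large times, which gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
We may increase $\theta$ so that $\frac12<\theta<1$. The differential inequality gives $E=O(\tau^{-1/(2\theta-1)})$. Let $\tau''\to\infty$ in \eqref{eq:trap}.
\end{proof}

Lemma \ref{lem:basic}(2) and integration of \eqref{eq:speed} give the following.

\begin{cor}\label{cor:rate}
If $E=O(e^{-2\delta\tau})$ with $\delta>0$, then $w$ converges to $w_\gamma$ with rate $\min\{\delta,2\pi\}$, and $\tw\to z$ at this rate with all derivatives. In the Morse-Bott case, where $\theta=\frac12$, this applies with some $\delta=\delta_1\in(0,2\pi]$.
\end{cor}

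\section{The asymptotic formula and the optimal rate}\label{sec:formula}

\subsection{Linear theory}

Let $J_0$ be the standard complex structure on $\R^{2m}$. Consider
$$
A=(J_0-c)\del_t+S(t),\qquad L=\del_\tau+A,
$$
where $S$ is a smooth loop of real matrices. The operator $L$ is elliptic, because $J_0-c$ has no real eigenvalue. Put $H^k_\sigma=e^{-\sigma\tau}H^k(\R\times S^1)$. Call $\sigma\in\R$ \emph{regular} if it is not the real part of an eigenvalue of $A$. We use the following standard facts about translation invariant elliptic operators on cylinders; see \cite{AN,LM} and \cite[Chapter 5]{KMR}.

\begin{lem}\label{lem:linear}
\begin{enumerate}
\item The spectrum of $A$ consists of eigenvalues of finite algebraic multiplicity. Only finitely many lie in each strip $|\Re\nu|\le C$.
\item If $\sigma$ is regular, then $L:H^{k+1}_\sigma\to H^k_\sigma$ is an isomorphism.
\item Let $\sigma<\sigma'$ be regular, $u\in H^{k+1}_\sigma$ and $Lu\in H^k_{\sigma'}$. Then $u-e^{-\tau A}v\in H^{k+1}_{\sigma'}$ for a unique $v$ in the sum of the generalized eigenspaces with $\sigma<\Re\nu<\sigma'$.
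\end{enumerate}
\end{lem}

The next estimate replaces the spectral gap argument available for self-adjoint operators. It is proved in Appendix \ref{app:carleman}.

\begin{lem}\label{lem:carleman}
There are weights $\sigma_l\to\infty$ and a constant $C_0$, independent of $l$, such that $\|u\|_{H^0_{\sigma_l}}\le C_0\|Lu\|_{H^0_{\sigma_l}}$ for all $u\in H^1_{\sigma_l}$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:MB}(1) and (2)}

For large $\tau$, identify $\tw^*\xi$ with $z^*\xi$ by parallel transport, and trivialize $z^*\xi$ unitarily. Then $A_\gamma$ has the form considered above. By Corollary \ref{cor:rate}, the quantities $\tilde a$, $\tilde b-\CT$ and $\eta'$ are $O_\infty(e^{-\delta_1\tau})$. So is the difference between the pullbacks of $(\nabla,B)$ by $\tw$ and by $z$. Hence \eqref{eq:eta} becomes
$$
L\eta=R\eta,\qquad L=\del_\tau+A_\gamma,
$$
where $R=O_\infty(e^{-\delta_1\tau})$ is a matrix function.

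Choose $\tau_0$ so large that $C_0|R|\le\frac12$ for $\tau\ge\tau_0$. Let $\chi(\tau)$ be a cutoff function equal to $0$ for $\tau\le\tau_0$ and to $1$ for $\tau\ge\tau_0+1$. Put $u=\chi\eta$, so that $Lu=Ru+\chi'\eta$, and let
$$
\sigma_*=\sup\{\sigma:u\in H^0_\sigma\}\ge\delta_1 .
$$
By \eqref{eq:zeta}, $u\in H^k_\sigma$ for all $k$ and all $\sigma<\sigma_*$.

Suppose that $\sigma_*=\infty$. Lemma \ref{lem:carleman} gives
$$
\|u\|_{H^0_{\sigma_l}}\le2C_0\|\chi'\eta\|_{H^0_{\sigma_l}}\le Ce^{\sigma_l(\tau_0+1)} .
$$
Letting $l\to\infty$ shows that $\eta=0$ for $\tau>\tau_0+1$. Since $\zeta$ solves a linear Cauchy-Riemann equation, unique continuation \cite[Section 2.3]{MS} gives $d^\pi w\equiv0$.

Suppose that $\sigma_*<\infty$. Choose weights $\sigma<\sigma_*<\sigma'<\sigma+\delta_1$ such that every point of $[\sigma,\sigma']\setminus\{\sigma_*\}$ is regular. Then $Lu\in H^k_{\sigma'}$ for all $k$. Lemma \ref{lem:linear}(3) and the Sobolev embedding give
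$$
\eta=e^{-\tau A_\gamma}v+O_\infty(e^{-\sigma'\tau}),
$$
where $v$ belongs to eigenvalues with real part $\sigma_*$. We have $v\ne0$ because $u\notin H^0_{\sigma'}$. This proves (2).

In both cases $E=O(e^{-2\delta\tau})$ for every $\delta<\delta_\gamma$. So (1) follows from Corollary \ref{cor:rate}.\qed

\subsection{Proof of Theorem \ref{thm:MB}(3)}

The end $\gamma(-\CQ\tau+\CT t+\Re e^{-2\pi(\tau+it)})$ converges to $w_\gamma$ with no rate larger than $2\pi$. It remains to realize a given eigenvalue $\nu$ of $A_\gamma$ with $\sigma=\Re\nu>0$.

We look for a solution of the form $\tw=\phi^s(\exp_zY)$, where $s$ is a function and $Y(\tau,t)\in\xi_{z(t)}$. We introduce a further function $r$ and impose the second equation of \eqref{eq:instanton} in the form
$$
w^*\lambda\circ j=\CT\,d\tau+\CQ\,dt+dr .
$$
At $(s,Y)=0$, the linearizations of $\tw^*\lambda$, $\Pi\,\del_\tau\tw$ and $\Pi\,\del_t\tw$ are $ds$, $\del_\tau Y$ and $D_tY$. In the sheared coordinates, the system for $u=(r+is,Y)$ therefore reads
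$$
\mathbf Lu=N(t,u,du),\qquad \mathbf L=\del_\tau+\big((i-c)\del_t\oplus A_\gamma\big),
$$
where $N$ is smooth and vanishes to second order at $(u,du)=0$.

Choose an eigenvector $v$ for $\nu$ such that $Y_0=\Re(e^{-\nu\tau}v)\not\equiv0$, and put $u_0=(0,Y_0)$. Then $\mathbf Lu_0=0$. Choose $\sigma'\in(\sigma,2\sigma)$ regular for $\mathbf L$. By extension, Lemma \ref{lem:linear}(2) and restriction, $\mathbf L:H^3_{\sigma'}(Z)\to H^2_{\sigma'}(Z)$ has a bounded right inverse $G$.

Since $H^2(Z)$ is an algebra and $\sigma'<2\sigma$, the map $u_1\mapsto GN(\e u_0+u_1)$ has size $O(\e^2)$ and Lipschitz constant $O(\e)$ on the $\e$-ball of $H^3_{\sigma'}(Z)$. For small $\e$ it has a fixed point $u_1$. Then $u=\e u_0+u_1$ solves the system, and it is smooth for $\tau>0$ by elliptic regularity. It satisfies
$$
\Pi\,\del_\tau\tw=\e\,\del_\tau Y_0+O(e^{-\sigma'\tau}).
$$
Restrict $\tw$ to $\tau\ge1$ and translate. This gives an end which converges to $w_\gamma$ with no rate larger than $\sigma$.\qed

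\part{Ends with zero action}

This part is organized as follows.
\begin{itemize}
\item Section \ref{sec:center} proves the decay estimate and case (1) of Theorem \ref{thm:zero}.
\item Section \ref{sec:three} proves case (2).
\item Section \ref{sec:counter} proves Theorem \ref{thm:counter}.
\end{itemize}

\section{Exponential decay and the center curve}\label{sec:center}

Let $w$ be an end with $\CT=0$.

\begin{prop}\label{prop:decay}
We have $E=O(e^{-4\pi\tau})$ and $\Theta=O_\infty(e^{-2\pi\tau})$.
\end{prop}

\begin{proof}
Since $\del_tw=\Theta(\del_t)$, the length $\ell(\tau)$ of the loop $w(\tau,\cdot)$ tends to zero. Its action is $-E(\tau)$. For large $\tau$, Proposition \ref{prop:iso} gives
$$
4\pi E\le-(1+C\ell)E' .
$$
In particular $E=O(e^{-2\pi\tau})$. By Lemma \ref{lem:basic}(2), $\ell=O(e^{-\pi\tau})$, which is integrable. Integrating $E'\le-4\pi(1-C\ell)E$ now gives $E=O(e^{-4\pi\tau})$. Apply Lemma \ref{lem:basic}(2) once more.
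\end{proof}

\begin{lem}[Center Curve]\label{lem:center}
There is a smooth curve $m(\tau)$ in $M$, defined for large $\tau$ and with bounded derivatives of all orders, such that
$$
d(w(\tau,t),m(\tau))=O(e^{-2\pi\tau}),\qquad \dot m=-\CQ X(m)+O(e^{-4\pi\tau}).
$$
\end{lem}

\begin{proof}
Embed $M$ in a Euclidean space. Let $\mathsf r$ be a smooth retraction of a neighborhood onto $M$, and extend $X$ and $J$ smoothly to that neighborhood. Put $\bar w(\tau)=\int_{S^1}w\,dt$ and $m=\mathsf r(\bar w)$.

Each of $w-\bar w$, $\del_tw$ and $a+\CQ$ is $O(e^{-2\pi\tau})$ and has mean zero over $S^1$. Average the identities
$$
\del_\tau w=aX(w)-J(w)\del_tw,\qquad w=\mathsf r(w)
$$
over $S^1$, expanding at $\bar w$. The first order terms drop out, and we get
$$
\del_\tau\bar w=-\CQ X(\bar w)+O(e^{-4\pi\tau}),\qquad \bar w=m+O(e^{-4\pi\tau}).
$$
The lemma follows, because $d\mathsf r(m)X(m)=X(m)$.
\end{proof}

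\begin{proof}[Proof of Theorem \ref{thm:zero}(1)]
Choose $T_0>0$ such that $\psi=\phi^{\CQ T_0}$ satisfies $\|d\psi\|<e^{4\pi T_0}$ on $K(w)$. There are then $\kappa<e^{4\pi T_0}$ and $r>0$ such that $d(\psi x,\psi y)\le\kappa\,d(x,y)$ whenever $d(x,K(w))<r$ and $d(x,y)<r$.

Put $m_k=m(kT_0)$. Lemma \ref{lem:center} and Gronwall's inequality give
$$
d(\psi m_{k+1},m_k)\le C_1e^{-4\pi kT_0}.
$$
Let $C_2=C_1/(1-\kappa e^{-4\pi T_0})$. Choose $k_0$ so that $d(m_k,K(w))<r$ and $C_2e^{-4\pi kT_0}<r$ for all $k\ge k_0$. Downward induction on $k$, starting from $k=l$, shows that
$$
d(\psi^{l-k}m_l,m_k)\le C_2e^{-4\pi kT_0}\qquad(k_0\le k\le l).
$$
Let $x$ be a limit point of $\psi^{l-k_0}m_l$ as $l\to\infty$, and let $\gamma$ be the Reeb trajectory with $\gamma(-\CQ k_0T_0)=x$. Then $d(\gamma(-\CQ kT_0),m_k)\le C_2e^{-4\pi kT_0}$ for all $k\ge k_0$. Gronwall's inequality gives $d(\gamma(-\CQ\tau),m(\tau))=O(e^{-4\pi\tau})$ at the intermediate times. Proposition \ref{prop:decay} and Lemma \ref{lem:center} complete the proof.
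\end{proof}

\section{Convergence: the three-dimensional case}\label{sec:three}

We prove Theorem \ref{thm:zero}(2). By case (1) we may assume that $\CQ\ne0$.

\subsection{Coordinates along the tube}

Trivialize $m^*\xi\cong\C$ by unitary parallel transport and put $\Psi(\sigma,y)=\exp_{m(\sigma)}y$. Recall that $\dot m+\CQ X(m)\to0$. So for small $\e$ and large $\tau_0$, the map $\Psi$ is a local diffeomorphism on $[\tau_0,\infty)\times D_{2\e}$, with uniform $C^2$-bounds for $\Psi$ and its local inverses. Moreover, $\Psi^*d\lambda$ is a positive area form on each disc $\{\sigma\}\times D_{2\e}$. By Lemma \ref{lem:center},
\begin{equation}\label{eq:tube}
\Psi^*(-\CQ X)=h\,(\del_\sigma+Y),\qquad h=1+O(|y|+e^{-4\pi\sigma}),
\end{equation}
where $h>0$ and $Y$ is a bounded vector field tangent to the discs.

Cut $Y$ off outside $D_\e$, so that $\del_\sigma+Y$ is defined on $[\tau_0,\infty)\times\C$. For $q\in\C$, let $\sigma\mapsto(\sigma,y_q(\sigma))$ be its integral curve with $y_q(\tau_0)=q$. Define
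$$
\operatorname{pr}:[\tau_0,\infty)\times\C\to\C,\qquad \operatorname{pr}(\sigma,y_q(\sigma))=q .
$$
On each slice $\{\sigma\}\times\C$ this is an orientation preserving diffeomorphism.

For $\tau\ge\tau_1$, with $\tau_1$ large, $w$ lifts through $\Psi$ to a map $\hat w$ with $\hat w(\tau,t)=(\tau,0)+O(e^{-2\pi\tau})$. Put $u=\operatorname{pr}\circ\hat w$. On $\{|y|<\e\}$, the forms $\Psi^*d\lambda$ and $\operatorname{pr}^*\omega_0$ have the same kernel and are both positive on the discs. So they are positive multiples of each other. Since $w^*d\lambda=|\zeta|^2d\tau\wedge dt$, \emph{the Jacobian of $u$ is nonnegative}.

\subsection{A trapped trajectory}

For $q\notin u(\tau,S^1)$, let $n_\tau(q)$ be the winding number of $u(\tau,\cdot)$ around $q$. If $\tau<\tau'$ and both numbers are defined, then
\begin{equation}\label{eq:degree}
n_{\tau'}(q)-n_\tau(q)=\deg\big(u|_{[\tau,\tau']\times S^1},q\big)\ge0 .
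\end{equation}
We say that $q$ is \emph{trapped at time $\tau$} if $q\in u(\tau,S^1)$ or $n_\tau(q)\ne0$.

Slide the loop $\hat w(\tau,\cdot)$ along $\del_\sigma+Y$ into the slice $\{\tau\}\times\C$. The resulting loop $z_\tau$ lies in the disc of radius $Ce^{-2\pi\tau}$ about $0$, and $\operatorname{pr}$ maps it to $u(\tau,\cdot)$. Its winding number around $y_q(\tau)$ is $n_\tau(q)$. Hence
\begin{equation}\label{eq:trapped}
|y_q(\tau)|\le Ce^{-2\pi\tau}\quad\text{if $q$ is trapped at time $\tau$,}
\end{equation}
with $C$ independent of $q$.

\begin{lem}
There is $q\in\C$ with $y_q(\tau)=O(e^{-2\pi\tau})$.
\end{lem}

\begin{proof}
If $E(\tau')=0$ for some $\tau'\ge\tau_1$, then $u$ is constant for $\tau\ge\tau'$, and its value is trapped at all these times. So assume that $E>0$ everywhere, and fix $\tau'>\tau_1$.

Sliding a loop along Reeb trajectories does not change its action. So the integral of $\Psi^*\lambda$ over $z_{\tau'}$ is $-E(\tau')<0$. By Stokes' theorem, it equals the integral over the disc of the winding number of $z_{\tau'}$ against the positive form $\Psi^*d\lambda$. Hence $n_{\tau'}(q')<0$ for some $q'$. By \eqref{eq:degree}, $q'$ is trapped at every time in $[\tau_1,\tau']$.

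As $\tau'\to\infty$, the points $q'$ stay in a compact set, by \eqref{eq:trapped} at time $\tau_1$. Any limit point $q$ satisfies $|y_q(\tau)|\le Ce^{-2\pi\tau}$ for all $\tau\ge\tau_1$.
\end{proof}

For this $q$ and large $\tau$, the point $y_q(\tau)$ lies where $Y$ was not modified. By \eqref{eq:tube},
$$
\Psi(\tau,y_q(\tau))=\gamma(-\CQ\,s(\tau)),\qquad s'=1/h=1+O(e^{-2\pi\tau}),
$$
for a Reeb trajectory $\gamma$. After a shift of the parameter of $\gamma$, we have $s(\tau)=\tau+O(e^{-2\pi\tau})$. Thus $d(m(\tau),\gamma(-\CQ\tau))=O(e^{-2\pi\tau})$. Together with Proposition \ref{prop:decay} and Lemma \ref{lem:center}, this proves Theorem \ref{thm:zero}(2).\qed

\section{Nonconvergent ends in higher dimensions}\label{sec:counter}

We prove Theorem \ref{thm:counter}. We take $\CQ\ge4\pi$. For $\CQ\le-4\pi$, exchange the roles of $x$ and $y$ in the definition of $W$ and in Lemma \ref{lem:planar}.

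By the contact neighborhood theorem \cite[Section 2.5]{Gei}, a transverse knot in $(M,\xi)$ has a neighborhood
\begin{equation}\label{eq:nbhd}
\big(S^1\times D\times D',\ \ker(d\vartheta+\beta+\beta')\big).
\end{equation}
Here $D\subset\R^2$ and $D'\subset\C^{n-1}$ are balls about the origin of radius less than $\frac12$. The forms are $\beta=\frac12(x\,dy-y\,dx)$ and $\beta'_v=\frac12\omega'(v,\cdot)$, where $\omega'$ is the standard symplectic form on $\C^{n-1}$. Note that $n\ge2$.

\subsection{A planar system}

In polar coordinates on $D$, let
$$
H=r^2\big(\tfrac12\sin2\varphi-k(r)\big).
$$
Here $k$ is a smooth nondecreasing function, equal to $0$ near $r=0$ and to $1$ near $\del D$, with $k'>0$ wherever $0<k<1$. Then $|H|<\frac12$, and $H=xy$ on a small disc $O$ about the origin. The set $\Gamma=H^{-1}(0)$ is a figure eight, and the origin is the only critical point on it. Let $\Omega=\{H>0,\ x>0\}$ be one of its two open lobes.

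Put $X_H=-H_y\del_x+H_x\del_y$ and $W=-\chi\,\del_y$, where $\chi\ge0$ is smooth, compactly supported in $O$ and equal to $1$ near the origin. For $\rho_0>0$ consider the equation
\begin{equation}\label{eq:planar}
\dot p=-\CQ X_H(p)+\rho_0e^{-4\pi\tau}W(p).
\end{equation}
In $O$ it reads $\dot x=\CQ x$, $\dot y=-\CQ y-\rho_0e^{-4\pi\tau}\chi$. Along solutions in $\overline\Omega$ we have
\begin{equation}\label{eq:Hdot}
\tfrac{d}{d\tau}H(p)=-\rho_0e^{-4\pi\tau}\chi\,x\le0 .
\end{equation}

\begin{lem}\label{lem:planar}
For small $\rho_0$ there is a solution $p:[0,\infty)\to\Omega$ of \eqref{eq:planar} with $H(p(\tau))\to0$. It lies outside $O$ at arbitrarily large times.
\end{lem}

\begin{proof}
We first show that a solution which stays in $\overline\Omega$ for all $\tau\ge0$ never meets $\del\Omega$. Suppose it does. By \eqref{eq:Hdot} it then stays on $\del\Omega$, with $\chi x=0$. Away from the segment $I=\{x=0,\ y\ge0\}\cap O$ it therefore follows $-\CQ X_H$, and this brings it to $I$ in finite time. On $I$ it approaches the origin, so eventually $\chi=1$ and
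$$
\tfrac d{d\tau}\big(e^{\CQ\tau}y\big)=-\rho_0e^{(\CQ-4\pi)\tau}\le-\rho_0 .
$$
Hence $y$ becomes negative, a contradiction. This is the only place where $\CQ\ge4\pi$ is used.

Let $\mathcal S\subset\Omega$ be the set of initial points whose solution stays in $\Omega$ and has $\lim H>0$. By \eqref{eq:Hdot}, $H$ can decrease by at most $C\rho_0e^{-4\pi\tau}$ after time $\tau$. It follows that $\mathcal S$ is open, and that it is nonempty for small $\rho_0$. Since $\overline\Omega$ is connected and $\mathcal S\ne\overline\Omega$, there is a point in $\overline{\mathcal S}\setminus\mathcal S$. Its solution stays in $\overline\Omega$, hence in $\Omega$. As the point is not in $\mathcal S$, we have $H\to0$ along this solution.

The last claim holds because $\dot x=\CQ x$ and $x>0$ in $O\cap\Omega$.
\end{proof}

\subsection{A nondegenerate contact form}

We use the following theorem of Albers, Bramham and Wendl \cite[Appendix]{ABW}. Let $\alpha$ be a contact form and $U'$ an open set with compact closure. Among the positive smooth functions $F$ equal to $1$ outside $U'$, there is a residual set for which all closed Reeb orbits of $F\alpha$ meeting $U'$ are nondegenerate. We need a small variant.

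\begin{lem}\label{lem:generic}
Let $U$ be an open set contained in a compact set invariant under the Reeb flow of $\alpha$. There is a smooth function $h$, vanishing to infinite order at every point outside $U$, such that all closed Reeb orbits of $e^h\alpha$ meeting $U$ are nondegenerate.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the $C^\infty$-closure of $C_c^\infty(U)$. Fix a compact set $C\subset U$ and $l\ge1$. Consider those $h\in\mathcal F$ for which all closed orbits of $e^h\alpha$ that meet $C$ and have period at most $l$ are nondegenerate. They form an open set, by the Arzel\`a-Ascoli theorem. This set is dense, by the quoted theorem with $C\subset U'\Subset U$. Now exhaust $U$ by compact sets and apply Baire's theorem.
\end{proof}

On $S^1\times D$, the form $\lambda_0=(d\vartheta+\beta)/(1+H)$ has Reeb vector field
$$
X_0=X_H+\big(1+H-\beta(X_H)\big)\del_\vartheta .
$$
Over $O$ this equals $\del_\vartheta-x\del_x+y\del_y$. So $\gamma_0=S^1\times\{0\}$ is a hyperbolic closed orbit, and every trajectory in $S^1\times\Gamma$ tends to $\gamma_0$ in both time directions.

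For small $\e\ne0$, the level $\{H=\e\}$ consists of one circle or of two symmetric circles. During one period $T_\e$ of $X_H$ on such a circle, $\vartheta$ increases by $(1+\e)T_\e-\oint\beta$. This quantity is continuous in $\e$ and tends to infinity as $\e\to0$. Choose $\e_k^+\downarrow0$ and $\e_k^-\uparrow0$ at which it is irrational. The invariant tori in $S^1\times\{H=\e_k^\pm\}$ carry no closed orbits. We call them \emph{barriers}.

Take $\e_1^\pm$ so small that $0$ is the only critical value of $H$ in $[\e_1^-,\e_1^+]$, and that each circle $\Omega\cap\{H=\e\}$ with $0<\e\le\e_1^+$ meets $\{\chi>0\}$. Define the compact invariant set
$$
N=S^1\times\{\e_1^-\le H\le\e_1^+\}.
$$
Let $\widetilde W=W-\beta(W)\del_\vartheta$, a section of $\xi_N=\ker\lambda_0$. Lift the solution of Lemma \ref{lem:planar} to a solution $\hat p$ of
\begin{equation}\label{eq:lift}
\del_\tau\hat p=-\CQ X_0(\hat p)+\rho_0e^{-4\pi\tau}\widetilde W(\hat p).
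\end{equation}
Discarding an initial time interval only makes $\rho_0$ smaller. So we may assume that $\hat p$ lies in $N$.

Let $\mathcal Z\subset N$ be the union of $S^1\times\Gamma$, the barriers and the image of $\hat p$. This set is closed, and its only closed orbits are the iterates of $\gamma_0$. Indeed, any other closed orbit in $\mathcal Z$ would lie in the image of $\hat p$ and would project onto a whole circle $\Omega\cap\{H=\e\}$. But by \eqref{eq:Hdot}, $p$ meets $\{H=\e,\ \chi>0\}$ at most once.

Apply Lemma \ref{lem:generic} with $U=N\setminus\mathcal Z$. We obtain a form $\lambda_N=e^h\lambda_0$ whose Reeb field $X_N$ agrees with $X_0$ to infinite order along $\mathcal Z$. All its closed orbits in $N$ are nondegenerate, so their periods form a countable set. The barriers remain invariant, and \eqref{eq:lift} holds with $X_N$ in place of $X_0$.

Choose $\kappa>0$ such that $\kappa T\notin2\pi\Z$ for each of these periods $T$. On $\C^{n-1}$ let $\mu=\frac12|v|^2$, and let $\mathsf R=iv$ be the rotation vector field. For a small closed ball $\mathbb B\subset\C^{n-1}$ put
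$$
\lambda=\frac{\lambda_N+\beta'}{1+\kappa\mu}\qquad\text{on }N\times\mathbb B .
$$
The vector field $X=X_N+\kappa\mathsf R$ preserves $\lambda$ and satisfies $\lambda(X)=1$, so it is the Reeb field. By the choice of $\kappa$, its closed orbits lie in $N\times\{0\}$ and are nondegenerate.

Write $d\vartheta+\beta=h_1\lambda_N$. The map $(q,v)\mapsto(q,\sqrt{h_1(q)}\,v)$ pulls $d\vartheta+\beta+\beta'$ back to $h_1(\lambda_N+\beta')$. For small $\mathbb B$ it is therefore a contact embedding of $N\times\mathbb B$ into \eqref{eq:nbhd}. Extend $\lambda$ to a contact form for $\xi$ on $M$, and apply Lemma \ref{lem:generic} to the complement of the invariant set $N\times\mathbb B$. We obtain a nondegenerate contact form on $M$, still denoted by $\lambda$, which is unchanged on $N\times\mathbb B$.

\subsection{The almost complex structure and the instanton}

On $N\times\mathbb B$, identify $\xi_N\oplus\C^{n-1}$ with $\xi$ by
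$$
(Y,Y')\mapsto Y+Y'-\beta'(Y')X_N .
$$
Then $d\lambda|_\xi$ is a positive multiple of $d\lambda_N\oplus\omega'$. Since $\lambda(\mathsf R)=\mu/(1+\kappa\mu)$, we have
$$
\Pi\mathsf R=\frac{\mathsf R-\mu X_N}{1+\kappa\mu}=\frac{(0,iv)}{1+\kappa\mu}.
$$
Put $V=\frac1{4\pi}(1+\kappa\mu)e^{\kappa\mu}\widetilde W$ and define
$$
G(Y,Y')=\big(Y+\omega'(iv,Y')\,V,\ \ Y'+d\lambda_N(V,Y)\,iv\big).
$$
The map $G$ preserves $d\lambda_N\oplus\omega'$, because the cross terms from the two summands cancel. It also satisfies $G(0,iv)=(0,iv)$ and $G(0,-v)=(2\mu V,-v)$.

Choose any compatible $J_N$ on $\xi_N$ and set $J=G(J_N\oplus i)G^{-1}$. This is a smooth compatible complex structure on $\xi$ over $N\times\mathbb B$. It is invariant under the flow of $\mathsf R$, and
$$
J\,\Pi\mathsf R=\frac{(2\mu V,-v)}{1+\kappa\mu}.
$$
Extend it to a compatible $J$ on $M$.

Consider the rotation invariant vector field $-\CQ X+2\pi J\,\Pi\mathsf R$. Since $\beta'(v)=0$, its trajectories $(q(\tau),v(\tau))$ satisfy
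$$
\dot q=-\CQ X_N+\mu e^{\kappa\mu}\widetilde W,\qquad
\dot v=-\CQ\kappa\,iv-\frac{2\pi v}{1+\kappa\mu}.
$$
The second equation gives $\frac d{d\tau}(\mu e^{\kappa\mu})=-4\pi\mu e^{\kappa\mu}$. After discarding a further initial interval of $\hat p$, we can choose $v(0)\in\mathbb B$ with $\mu e^{\kappa\mu}=\rho_0$. By \eqref{eq:lift}, $(\hat p(\tau),v(\tau))$ is then a trajectory. Define
$$
w(\tau,t)=\big(\hat p(\tau),\,e^{-2\pi it}v(\tau)\big).
$$

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We have $\del_tw=-2\pi\mathsf R$ and $\del_\tau w=-\CQ X+2\pi J\,\Pi\mathsf R$. This gives the first equation of \eqref{eq:instanton}. The second holds because $a=-\CQ$ is constant and $b=-2\pi\mu/(1+\kappa\mu)$ does not depend on $t$. The derivative $dw$ is bounded and $b\to0$. So $w$ is an end with action $0$ and charge $\CQ$.

By Lemma \ref{lem:planar}, $K(w)$ lies in $S^1\times\Gamma\times\{0\}$ and contains a point outside $\gamma_0$. It is closed, and it is invariant under the Reeb flow because the last term of \eqref{eq:lift} tends to zero. Hence it also contains $\gamma_0$.

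A trajectory in $S^1\times\Gamma$ leaves $S^1\times O$ at most once, and for a uniformly bounded time. Over $O$ its linearized flow is that of $\del_\vartheta-x\del_x+y\del_y$. In the $\C^{n-1}$-direction the linearized flow is a rotation. So $\|d\phi^s\|\le Ce^{|s|}$ on $K(w)$, and this growth is attained on $\gamma_0$. Thus $\Lambda(w)=1$.

Finally, suppose that $K(w)$ is the $\alpha$- or $\omega$-limit set of a Reeb trajectory. This trajectory meets the invariant set $N\times\mathbb B$, so it lies there. The function $\mu$ is constant along it, so $\mu=0$. It cannot cross the barriers, which accumulate on $S^1\times\Gamma$ from all sides, so it lies in $S^1\times\Gamma\times\{0\}$. Both of its limit sets then equal $\gamma_0\ne K(w)$, a contradiction.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:carleman}}\label{app:carleman}

By the Fourier transform in $\tau$, it suffices to find $\sigma_l\to\infty$ such that the operators $(A-\nu)^{-1}$ on $L^2(S^1)$ are uniformly bounded for $\Re\nu=\sigma_l$. In this appendix $\|\cdot\|$ is the operator norm.

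Split $\R^{2m}\otimes\C$ into the $\pm i$-eigenspaces of $J_0$. Then $A=(A_+\oplus A_-)+S'$, where $A_\pm=(\pm i-c)\del_t+S_\pm(t)$ and $S'$ is multiplication by a smooth off-diagonal matrix. By Floquet's theorem, a periodic complex linear change of frame in each summand makes $S_\pm$ constant. Such a change keeps $S'$ smooth and off-diagonal.

Choose $\sigma_0$ so that $\sigma_0+2\pi\Z$ contains no real part of an eigenvalue of $S_\pm$. Put $\sigma_l=\sigma_0+2\pi l$, and let $\Re\nu=\sigma_l$. On the $k$-th Fourier mode, $A_\pm-\nu$ acts as $S_\pm-\nu'$, where
$$
\nu'=\nu+2\pi k(\pm1+ic),\qquad \Re\nu'=\sigma_0+2\pi(l\pm k).
$$
So $\mathcal R_\pm=(A_\pm-\nu)^{-1}$ exists, and its norm on this mode is at most $C/(1+|l\pm k|)$, with $C$ independent of $k$, $l$ and $\nu$.

Let $\mathsf P_\pm$ be the projection onto the modes with $|l\pm k|\le l/2$. It commutes with $\mathcal R_\pm$, and $\|\mathcal R_\pm(1-\mathsf P_\pm)\|=O(1/l)$. The frequencies kept by $\mathsf P_+$ and by $\mathsf P_-$ differ by at least $l$. Since $S'$ is smooth, it follows that $\|\mathsf P_\pm S'\mathsf P_\mp\|\to0$ as $l\to\infty$.

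Put $\mathcal R=\mathcal R_+\oplus\mathcal R_-$. As $S'$ is off-diagonal, these estimates give $\|\mathcal RS'\mathcal R\|\to0$, uniformly in $\operatorname{Im}\nu$. For large $l$ the operator
$$
(A-\nu)^{-1}=(1-\mathcal RS')\big(1-(\mathcal RS')^2\big)^{-1}\mathcal R
$$
therefore exists and is uniformly bounded.\qed

\begin{thebibliography}{HWZ4}

\bibitem[ABW]{ABW} P. Albers, B. Bramham, C. Wendl, \emph{On nonseparating contact hypersurfaces in symplectic 4-manifolds}, Algebr. Geom. Topol. 10 (2010), 697--737.

\bibitem[AN]{AN} S. Agmon, L. Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. 16 (1963), 121--239.

\bibitem[Ba]{Bao} E. Bao, \emph{On $J$-holomorphic curves in almost complex manifolds with asymptotically cylindrical ends}, Pacific J. Math. 278 (2015).

\bibitem[BH]{BH} M. Bena\"im, M. W. Hirsch, \emph{Asymptotic pseudotrajectories and chain recurrent flows, with applications}, J. Dynam. Differential Equations 8 (1996), 141--176.

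\bibitem[Bo]{Bou} F. Bourgeois, \emph{A Morse-Bott approach to contact homology}, Ph.D. thesis, Stanford University, 2002.

\bibitem[FN]{FN} U. Frauenfelder, R. Nicholls, \emph{The moduli space of gradient flow lines and Morse homology}, arXiv:2005.10799.

\bibitem[Ge]{Gei} H. Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[Ho]{Hof} H. Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. 114 (1993), 515--563.

\bibitem[HWZ1]{HWZ1} H. Hofer, K. Wysocki, E. Zehnder, \emph{Properties of pseudoholomorphic curves in symplectisations I: Asymptotics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 337--379.

\bibitem[HWZ4]{HWZ4} H. Hofer, K. Wysocki, E. Zehnder, \emph{Properties of pseudoholomorphic curves in symplectisations IV: Asymptotics with degeneracies}, in: Contact and symplectic geometry, Cambridge University Press, 1996.

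\bibitem[KMR]{KMR} V. Kozlov, V. Maz'ya, J. Rossmann, \emph{Elliptic boundary value problems in domains with point singularities}, American Mathematical Society, 1997.

\bibitem[LR]{LR} A.-M. Li, Y. Ruan, \emph{Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds}, Invent. Math. 145 (2001), 151--218.

\bibitem[LM]{LM} R. Lockhart, R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa 12 (1985), 409--447.

\bibitem[Lo]{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IHES lecture notes, 1965.

\bibitem[MS]{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, American Mathematical Society, 2012.

\bibitem[Mo]{Mora} E. Mora-Donato, \emph{Pseudoholomorphic cylinders in symplectisations}, Ph.D. thesis, New York University, 2003.

\bibitem[Oh]{Oh3} Y.-G. Oh, \emph{Analysis of contact Cauchy-Riemann maps III: energy, bubbling and Fredholm theory}, arXiv:2103.15376.

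\bibitem[OK]{OK} Y.-G. Oh, T. Kim, \emph{Analysis of pseudoholomorphic curves on symplectization: Revisit via contact instantons}, arXiv:2302.06122.

\bibitem[OS]{OS} Y.-G. Oh, Y. Savelyev, \emph{Pseudoholomorphic curves on the $\mathfrak{LCS}$-fication of contact manifolds}, arXiv:2107.03551.

\bibitem[OW1]{OW1} Y.-G. Oh, R. Wang, \emph{Analysis of contact Cauchy-Riemann maps I: a priori $C^k$ estimates and asymptotic convergence}, Osaka J. Math. 55 (2018).

\bibitem[OW2]{OW2} Y.-G. Oh, R. Wang, \emph{Analysis of contact Cauchy-Riemann maps II: canonical neighborhoods and exponential convergence for the Morse-Bott case}, Nagoya Math. J. 231 (2018). Statement numbers refer to the arXiv version.

\bibitem[Si1]{Sie1} R. Siefring, \emph{Relative asymptotic behavior of pseudoholomorphic half-cylinders}, Comm. Pure Appl. Math. 61 (2008); arXiv:math/0702356.

\bibitem[Si2]{Sie2} R. Siefring, \emph{Finite-energy pseudoholomorphic planes with multiple asymptotic limits}, Math. Ann. 368 (2017); arXiv:1607.00324.

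\bibitem[Sim]{Sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem[Wa]{Waz} T. Wa\.zewski, \emph{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math. 20 (1947), 279--313.

\bibitem[Zi]{Zil} F. Ziltener, \emph{The invariant symplectic action and decay for vortices}, arXiv:math/0611768.

\end{thebibliography}

\end{document}
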